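# ASYMPTOTIC NORMALITY OF THE MAXIMUM LIKELIHOOD ESTIMATOR IN AUTOREGRESSIVE MODELS WITH A GENERAL MARKOV REGIME

Claude

*Autonomous unpublished manuscript*

We study maximum likelihood estimation for autoregressions driven by a hidden Markov chain on an arbitrary Polish space. No lower bound on the transition density and no rate of forgetting for the filter is required. Local asymptotic normality follows from ergodicity, nondegenerate observations and the classical conditions on the complete likelihood. For the estimator itself we need one more moment: the length of an excursion of the chain, weighted by the curvature of the complete log likelihood, must be bounded in $L^p$. In parameter dimension $d$ it suffices that $p=1$ if $d=1$, $p>1$ if $d=2$, and $p=d/2$ if $d\ge3$. Counterexamples show that these exponents are optimal for every $d\ge2$.

*Key words and phrases.* Asymptotic normality, conditional central limit theorem, hidden Markov model, return times, stochastic volatility, switching autoregression.

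**1. Introduction.** In an autoregressive process with Markov regime one observes
$$Y_k=f_\theta(\bar Y_{k-1},X_k;e_k),\qquad \bar Y_k=(Y_k,\dots,Y_{k-s+1}),$$
where $\{e_k\}$ is i.i.d. noise, $\{X_k\}$ is a hidden Markov chain and $\theta\in\mathbb R^d$ is unknown. If the lagged observations do not enter, this is a hidden Markov model (HMM). The regime is often itself an autoregression on the real line, as in the stochastic volatility model
$$X_k=aX_{k-1}+\omega e_k',\qquad Y_k=\beta\exp(X_k/2)\,e_k,\tag{1}$$
with independent standard normal noises. The transition density of such a regime is not bounded away from zero. We ask when the maximum likelihood estimator (MLE) is nevertheless asymptotically normal.

For HMMs, asymptotic normality was proved by Baum and Petrie (1966) and Bickel, Ritov and Rydén (1998) for finite regimes, and by Jensen and Petersen (1999) and Douc and Matias (2001) for compact ones. Douc, Moulines and Rydén (2004), hereafter DMR, allowed autoregression, for a compact regime whose transition density is bounded above and below. Kasahara and Shimotsu (2019) kept compactness but required the lower bound only for an iterate of the kernel. Pouzo, Psaradakis and Sola (2022) treated finite regimes with feedback from the observations. These proofs control the score and the Hessian through a rate at which the filter forgets its initial condition.

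For noncompact HMMs, Douc, Moulines, Olsson and van Handel (2011) proved consistency and left normality for further study. Fuh (2006), on which see Jensen (2010), and Fuh and Pang (2024) approach normality by representing the likelihood and its derivatives through iterated random functions. Huang, Li and Yao (2026) use the ergodicity of an enlarged chain containing the filter and its derivative.

The hypotheses of the present paper concern only the complete chain $\{(X_k,Y_k)\}$. Theorem 1 gives local asymptotic normality with no mixing rate of any kind. One might hope that its hypotheses, together with identifiability, also make the MLE asymptotically normal. They do not, and we determine which moment of the excursions of the chain is needed. Theorems 2 and 3 give consistency, asymptotic normality and consistency of the observed information. Theorem 4 shows that the moment exponent cannot be lowered when $d\ge2$. Theorem 3 contains the asymptotic normality theorem of DMR, and it applies to (1).

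We do not treat misspecified models. Theorem 2 assumes smoothness on the whole parameter set, so it complements the known consistency theorems rather than containing them. Our convergence of the observed information is in probability, whereas that of DMR is almost sure.

The proof has two parts. The first is a central limit theorem for the complete score conditionally on the observations. It uses the qualitative filter stability of van Handel (2009) and Tong and van Handel (2012). Deducing local asymptotic normality from that of a larger experiment is the theme of Le Cam and Yang (1988). Revealing the hidden state at the ends of blocks is a device of Gloter and Gobet (2008); see also Fukasawa and Ogihara (2020). The second part combines sequential tests with a maximal inequality for the complete likelihood. It is in the tradition of Le Cam (1973) and Ibragimov and Has'minskii (1981), and tests also underlie the consistency proof of Douc et al. (2011).

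Section 2 states the assumptions. Section 3 proves the conditional limit theorem, and Section 4 derives local expansions of the likelihood. Consistency and asymptotic normality are proved in Sections 5 and 6. Section 7 contains the counterexamples and Section 8 the applications. Four technical proofs are deferred to the Appendix.

**2. Notation and assumptions.** Let $\mathcal X$ and $\mathcal Y$ be Polish spaces. The process $Z_k=(X_k,\bar Y_k)$ is a Markov chain on $\mathcal Z=\mathcal X\times\mathcal Y^s$ with kernel $\Pi_\theta$. Given $Z_{k-1}=z=(x,\bar y)$, the pair $(X_k,Y_k)$ has law
$$t_\theta(z,x',y')\,\mu(x,dx')\,\nu(dy'),$$
where $\mu$ is a Markov kernel and $\nu$ a probability measure. In a switching autoregression $t_\theta=q_\theta(x,x')g_\theta(y'|\bar y,x')$, but feedback from the observations to the regime is allowed.

The parameter set $\Theta\subset\mathbb R^d$ is compact, and the true value $\theta^*$ is interior to it. We assume throughout that $t_\theta=t_{\theta^*}\exp(u_\theta)$ for $\theta$ in an open set $G\ni\theta^*$. Here $u_\theta(z,z')$ is Borel and twice continuously differentiable in $\theta$, and $u_{\theta^*}=0$.

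We write $\mathbb P_{\theta,\zeta}$ for the law of the chain when $Z_0\sim\zeta$. The invariant distribution is $\pi_\theta$ and the stationary law is $\bar{\mathbb P}_\theta$. Fix initial observations $\bar y_0$ and a probability measure $\xi$ on $\mathcal X$, and put $\mathbb P_\theta=\mathbb P_{\theta,\xi\otimes\delta_{\bar y_0}}$. The subscript $\theta^*$ is dropped in $\mathbb P$, $\bar{\mathbb P}$, $\Pi$ and $\pi$.

The log likelihood $l_n(\theta)$ is the log density of $Y_1^n=(Y_1,\dots,Y_n)$ under $\mathbb P_\theta$. For $\xi=\delta_{x_0}$ it is the conditional log likelihood of DMR. Data with an arbitrary initial distribution are covered in Theorem 3.

Let $\mathcal F_n=\sigma(Z_0,\dots,Z_n)$, $\mathcal G_{k,n}=\sigma(\bar Y_k,\dots,\bar Y_n)$ and $\mathcal G_n=\mathcal G_{0,n}$. For $\theta\in G$ put
$$\Lambda_n(\theta)=\exp\sum_{k=1}^nu_\theta(Z_{k-1},Z_k),\qquad L_n(\theta)=e^{l_n(\theta)-l_n(\theta^*)}=\mathbb E[\Lambda_n(\theta)|\mathcal G_n].$$
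Conditional laws are always the versions given by Bayes' formula. Then $L_n$ is lower semicontinuous, so its suprema are measurable. We write $\vartheta$ for the shift, $B(\theta,r)$ for a ball, and $\|\mu_1-\mu_2\|_{\rm TV}=\sup_A|\mu_1(A)-\mu_2(A)|$. The letter $c$ denotes positive constants that may change from line to line.

(A1) $\Pi$ is positive Harris recurrent and aperiodic.

Hence $\|\zeta\Pi^k-\pi\|_{\rm TV}\downarrow0$, and the ergodic theorem holds for every initial law $\zeta$ [Meyn and Tweedie (1993), Theorems 13.3.3 and 17.1.7].

(A2) One of the following holds.

- (a) $t_{\theta^*}>0$ everywhere.
- (b) $\mu(x,\cdot)=\mu$ does not depend on $x$, and $t_{\theta^*}=q(x,x')g(y'|\bar y,x')$ is a switching autoregression with $0<q_-\le q\le q_+<\infty$ and $0<\int g(y'|\bar y,x')\mu(dx')<\infty$.

For a switching autoregression one may take for $\mu$ the true kernel of the regime, and (a) then says only that $g_{\theta^*}>0$. Case (b) is the setting of DMR.

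(A3) The complete score $\phi_k=\nabla u_{\theta^*}(Z_{k-1},Z_k)$ satisfies $\bar{\mathbb E}|\phi_1|^2<\infty$. The supremum of $\|\nabla^2u_\theta(Z_0,Z_1)\|$ over some neighborhood of $\theta^*$ is $\bar{\mathbb P}$-integrable. Moreover,
$$\bar{\mathbb E}[\phi_1|Z_0]=0,\qquad J:=\bar{\mathbb E}[\phi_1\phi_1^\top]=-\bar{\mathbb E}[\nabla^2u_{\theta^*}(Z_0,Z_1)].$$

These are the usual conditions for a fully observed chain. The next assumption is formulated at a point $\theta_1\in G$, with an exponent $p\ge1$.

(A4) The kernel $\Pi_{\theta_1}$ is positive Harris recurrent and aperiodic. There are a ball $U\subset G$ centered at $\theta_1$, a Borel set $C\subset\mathcal Z$ and nonnegative Borel functions $H_0,H_1$ with the following properties.

- (a) For $\theta\in U$, $\|\nabla^2u_\theta(z,z')\|\le H_0(\bar y,y')+H_1(z,z')$. Moreover $\bar{\mathbb E}H_0(\bar Y_0,Y_1)<\infty$, and $H_0(\bar Y_{k-1},Y_k)<\infty$ for all $k\ge1$, $\mathbb P$-a.s.
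- (b) With $K_n=\sum_{k=1}^n\{1+H_1(Z_{k-1},Z_k)\}$ and $\tau=\inf\{k\ge1:Z_k\in C\}$,
$$\sup_{\theta\in U}\sup_{z\in C}\mathbb E_{\theta,z}K_\tau^p<\infty,\qquad\sup_{\theta\in U}\mathbb E_\theta K_\tau^p<\infty.$$
- (c) For every $\bar y$ there is a $k$ such that $\|\Pi_\theta^k((x,\bar y),\cdot)-\pi_{\theta_1}\|_{\rm TV}\le1/4$ for all $x$ with $(x,\bar y)\in C$ and all $\theta$ in a neighborhood of $\theta_1$.

The observable part $H_0$ of the curvature needs only a first moment under the true law. If $H_1$ is bounded, (b) is a moment bound on the return time to $C$. Part (c) holds when $C$ has compact sections and the kernel is continuous in total variation (Lemma 7). We call $p$ *admissible* if
$$p\ge1\ \ (d=1),\qquad p>1\ \ (d=2),\qquad p\ge d/2\ \ (d\ge3),\tag{2}$$
and we put $p'=\max(1,p/2)$.

**3. Forgetting and a conditional central limit theorem.** Define
$$\beta_k=\bar{\mathbb E}\,\big\|\bar{\mathbb P}(X_k\in\cdot\,|X_0,\mathcal G_k)-\bar{\mathbb P}(X_k\in\cdot\,|\mathcal G_k)\big\|_{\rm TV}.$$
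This is the distance from the joint law of $(X_0,\bar Y_0,Y_1^k,X_k)$ to the law under which $X_0$ and $X_k$ are conditionally independent given $\mathcal G_k$. It is therefore unchanged when $X_0$ and $X_k$ are interchanged.

LEMMA 1. *Assume* (A1) *and* (A2). *Then:*

(i) $\beta_k\to0$;

(ii) *for each $\bar y$, the laws of $\{Y_k\}_{k\ge1}$ under $\mathbb P_{\theta^*,(x,\bar y)}$, $x\in\mathcal X$, are mutually equivalent.*

The proof is in the Appendix. Put $S_n=\sum_{k=1}^n\phi_k$ and $S_n^-=\bar{\mathbb E}[S_n|\mathcal G_n]$. With $k_n=\lfloor\sqrt n\rfloor$, define
$$\Delta_n=n^{-1/2}S^-_{n-k_n}\circ\vartheta^{k_n}.$$
For large $n$ this is a fixed function of $Y_1^n$.

PROPOSITION 1. *Assume* (A1)–(A3). *The limit $I=\lim n^{-1}\bar{\mathbb E}[S_n^-S_n^{-\top}]$ exists, and $I\preceq J$. For every initial law $\zeta$, under $\mathbb P_{\theta^*,\zeta}$, we have $\Delta_n\to\mathcal N(0,I)$ weakly. Moreover, the conditional law of $n^{-1/2}S_n-\Delta_n$ given $\mathcal G_n$ converges weakly to $\mathcal N(0,J-I)$, in probability.*

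PROOF. In Steps 1–3 we work under $\bar{\mathbb P}$.

*Step 1: revealing the end points.* Put $\mathcal G_n^+=\mathcal G_n\vee\sigma(X_0,X_n)$, $S_n^+=\bar{\mathbb E}[S_n|\mathcal G_n^+]$ and $I_n=n^{-1}\bar{\mathbb E}[S_n^+S_n^{+\top}]\preceq J$. By the Markov property,
$$\bar{\mathbb E}[S_{m+n}|\mathcal G_{m+n}^+,X_m]=S_m^++S_n^+\circ\vartheta^m.$$
The two terms are orthogonal, because $\bar{\mathbb E}[S_n^+|Z_0]=0$. Hence $(m+n)I_{m+n}\preceq mI_m+nI_n$. Subadditivity, applied to each quadratic form, shows that $I_n$ converges to a matrix $I\preceq J$.

*Step 2: the end points carry little information.* We claim that
$$n^{-1}\bar{\mathbb E}|S_n^+-S_n^-|^2\to0.\tag{3}$$
Let $k=k_n$ and $\mathcal D=\mathcal G_n\vee\sigma(Z_k,\dots,Z_{n-k})$. The conditional law of $(X_0,X_n)$ given $\mathcal D$ is
$$\bar{\mathbb P}(X_0\in\cdot\,|X_k,\mathcal G_k)\otimes\bar{\mathbb P}(X_n\in\cdot\,|X_{n-k},\mathcal G_{n-k,n}).$$
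Deleting $X_k$ and $X_{n-k}$ from the conditioning gives a $\mathcal G_n$-measurable law at expected distance at most $2\beta_k$. So for each $\mathcal G_n^+$-measurable $V$ with $|V|\le1$ there is a $\mathcal G_n$-measurable $V'$ with $\bar{\mathbb E}|\bar{\mathbb E}[V|\mathcal D]-V'|\le4\beta_k$. If $F$ is real, $\mathcal D$-measurable and bounded by $r$, then
$$\bar{\mathbb E}\big[(F-\bar{\mathbb E}[F|\mathcal G_n])V\big]=\bar{\mathbb E}\big[(F-\bar{\mathbb E}[F|\mathcal G_n])(\bar{\mathbb E}[V|\mathcal D]-V')\big]\le8r\beta_k.$$
Consequently $\bar{\mathbb E}(\bar{\mathbb E}[F|\mathcal G_n^+]-\bar{\mathbb E}[F|\mathcal G_n])^2\le16r^2\beta_k$.

The vector $n^{-1/2}(S_{n-k}-S_k)$ is $\mathcal D$-measurable and differs from $n^{-1/2}S_n$ by $o(1)$ in $L^2$. It tends weakly to $\mathcal N(0,J)$, by the central limit theorem for stationary ergodic martingale differences. Its second moments converge too, so its squared norm is uniformly integrable. Truncating its coordinates at level $r$, and letting $n\to\infty$ and then $r\to\infty$, proves (3). In particular $I$ is the limit in the statement.

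*Step 3: blocks.* Fix $m$ and let $\mathcal C_n=\mathcal G_n^+\vee\sigma(X_{jm}:jm\le n)$. Up to a term bounded in $L^2$,
$$S_n':=\bar{\mathbb E}[S_n|\mathcal C_n]=\sum_{0\le j<\lfloor n/m\rfloor}S_m^+\circ\vartheta^{jm}.$$
The summands are stationary ergodic martingale differences, so $n^{-1/2}S_n'\to\mathcal N(0,I_m)$.

Given $\mathcal C_n$, the residuals $(S_m-S_m^+)\circ\vartheta^{jm}$ are independent and centered. By the ergodic theorem, the sum of their conditional covariances, divided by $n$, tends to $J-I_m$. Their conditional Lindeberg sums tend to zero in $L^1$, by stationarity and square integrability. Thus the conditional law of $n^{-1/2}(S_n-S_n')$ given $\mathcal C_n$ tends to $\mathcal N(0,J-I_m)$ in probability. Since $\mathcal G_n\subset\mathcal C_n$,
$$n^{-1}\bar{\mathbb E}|S_n'-S_n^-|^2=n^{-1}\big(\bar{\mathbb E}|S_n'|^2-\bar{\mathbb E}|S_n^-|^2\big)\to\operatorname{tr}(I_m-I).$$
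Now let $m\to\infty$, and use the convexity of the bounded Lipschitz distance $d_{\rm BL}$. We obtain $n^{-1/2}S_n^-\to\mathcal N(0,I)$ and
$$\bar{\mathbb E}\,d_{\rm BL}\big(\text{law of }n^{-1/2}(S_n-S_n^-)\text{ given }(Z_0,Y_1^n),\ \mathcal N(0,J-I)\big)\to0.\tag{4}$$

*Step 4: an arbitrary initial law.* The distance in (4) is a bounded function of $(Z_0,Y_1^n)$ that does not depend on the initial law. Apply Step 3 to the chain after time $k_n$. Its law is within $\|\zeta\Pi^{k_n}-\pi\|_{\rm TV}\to0$ of the stationary law. This proves the assertions with $S_n-S_{k_n}$ in place of $S_n$, conditionally on $\mathcal F_{k_n}\vee\mathcal G_n$ and hence on $\mathcal G_n$. Finally $n^{-1/2}S_{k_n}\to0$ a.s., by the ergodic theorem. □

In the setting of DMR, $I$ is their Fisher information $I(\theta^*)$, by their equation (21).

**4. Local behavior of the likelihood.** Put $\tilde\Lambda_n(h)=\Lambda_n(\theta^*+h/\sqrt n)$, $\tilde L_n(h)=L_n(\theta^*+h/\sqrt n)$ and $\bar S_n=n^{-1/2}S_n$. Define
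$$\Phi_v(h)=e^{h^\top v-h^\top Jh/2},\qquad\Psi_v(h)=e^{h^\top v-h^\top Ih/2}=\int\Phi_{v+w}(h)\,\mathcal N(0,J-I)(dw).$$
By (A3) and the ergodic theorem, $\nabla^2\log\tilde\Lambda_n\to-J$ a.s., uniformly on bounded sets. Hence, for any initial law,
$$\log\tilde\Lambda_n-\log\Phi_{\bar S_n}\to0\quad\text{in }C^2\text{ on bounded sets, a.s.}\tag{5}$$
Let $\{h_n\}$ be bounded. The variables $\tilde\Lambda_n(h_n)$ have mean one. Since $\bar S_n\to\mathcal N(0,J)$, so do all their weak limit points. They are therefore uniformly integrable. In particular, the laws of the complete data under $\theta^*+h_n/\sqrt n$ are contiguous to those under $\theta^*$.

LEMMA 2. *Assume* (A1)–(A3). *Let $\|f\|_{(n)}$ be either $|f(h_n)|$, for a bounded sequence $\{h_n\}$, or the $C^j$ norm of $f$ on $B(0,R)$, with $j=0$ or $2$. Suppose that $A_n\in\mathcal G_n$, that $\mathbb P(A_n)\to1$, and that the variables $1_{A_n}\|\tilde\Lambda_n\|_{(n)}$, $n\ge n_0$, are uniformly integrable. Then $\|\tilde L_n-\Psi_{\Delta_n}\|_{(n)}\to0$ in $\mathbb P$-probability.*

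PROOF. Let $\chi_r:\mathbb R^d\to[0,1]$ be Lipschitz, compactly supported and equal to one on $B(0,r)$. By (5), the tightness of $\bar S_n$ and uniform integrability,
$$\lim_{r\to\infty}\limsup_n\mathbb E\big[1_{A_n}\|\tilde\Lambda_n-\chi_r(\bar S_n)\Phi_{\bar S_n}\|_{(n)}\big]=0.$$
The same holds after conditioning both functions on $\mathcal G_n$. When $j=2$, differentiation under the conditional expectation is justified on $A_n$ by dominated convergence.

The function $\chi_r(v)\Phi_v(h)$ and its derivatives in $h$ are bounded and Lipschitz in $v$, uniformly for bounded $h$. By Proposition 1, $\mathbb E[\chi_r(\bar S_n)\Phi_{\bar S_n}|\mathcal G_n]$ is therefore within $o_P(1)$ of
$$\int\chi_r(\Delta_n+w)\Phi_{\Delta_n+w}\,\mathcal N(0,J-I)(dw).$$
As $r\to\infty$, this integral tends to $\Psi_{\Delta_n}$ in $C^2(B(0,R))$, uniformly for bounded $\Delta_n$. Since $\Delta_n$ is tight, the lemma follows. □

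The first choice of seminorm gives local asymptotic normality.

THEOREM 1. *Assume* (A1)–(A3). *For all $\xi$ and $\bar y_0$ and every bounded sequence $\{h_n\}$, under $\mathbb P$,*
$$l_n(\theta^*+h_n/\sqrt n)-l_n(\theta^*)=h_n^\top\Delta_n-\tfrac12h_n^\top Ih_n+o_P(1),\qquad\Delta_n\to\mathcal N(0,I).\tag{6}$$

Uniformity in $h$ requires two further lemmas. Under (A4), fix $c_0>\bar{\mathbb E}H_0(\bar Y_0,Y_1)$ and put
$$A_n^0=\Big\{\sum_{k=1}^nH_0(\bar Y_{k-1},Y_k)\le c_0n\Big\}\in\mathcal G_n.$$
By (A1), this event occurs for all large $n$, $\mathbb P$-a.s.

LEMMA 3. *Assume* (A4)(a). *On $A_n^0$, if $B(\theta,n^{-1/2})\subset U$ and $j\in\{0,1,2\}$, then*
$$\|\nabla^j\Lambda_n(\theta)\|\le c\,K_n^{(d+j)/2}\int_{B(\theta,n^{-1/2})}\Lambda_n(\theta')\,d\theta'.$$

PROOF. Put $\rho=K_n^{-1/2}\le n^{-1/2}$ and $v=\nabla\log\Lambda_n(\theta)$. On $U$ we have $\|\nabla^2\log\Lambda_n\|\le(1+c_0)\rho^{-2}$. Hence $\Lambda_n(\theta+w)\ge c\Lambda_n(\theta)e^{v^\top w}$ for $|w|<\rho$. Integrating, and using the symmetry of the ball,
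$$\int_{B(\theta,\rho)}\Lambda_n\ge c\Lambda_n(\theta)\int_{|w|<\rho}\cosh(v^\top w)\,dw\ge c\rho^d\Lambda_n(\theta)(1+\rho^2|v|^2).$$
It remains to note that $\|\nabla^j\Lambda_n(\theta)\|\le c\rho^{-j}\Lambda_n(\theta)(1+\rho^2|v|^2)$. □

Let $N_k$ be the number of visits to $C$ at times $1,\dots,k$.

LEMMA 4. *Assume* (A4)(b). *There is a constant $b$, depending only on $p$ and the first supremum in* (A4)(b), *with the following property. For $\theta\in U$ and every bounded stopping time $T\ge1$, there is a variable $W\ge0$ such that*
$$K_T\le K_\tau+bN_{T-1}+W,\qquad\mathbb E_\theta W^p\le b^p\,\mathbb E_\theta N_{T-1}^{p'}.$$

The proof is in the Appendix.

PROPOSITION 2. *Assume* (A1)–(A3), *and* (A4) *at $\theta^*$ with an admissible $p$. For every $R$, the remainder in* (6) *is $o_P(1)$ uniformly in $|h|\le R$. If $p\ge d/2+1$, then also*
$$\sup_{|h|\le R}\|n^{-1}\nabla^2l_n(\theta^*+h/\sqrt n)+I\|=o_P(1).$$

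PROOF. Take $j=0$ for the first assertion and $j=2$ for the second. Lemma 4 with $T=n$ gives $K_n\le bn+W'$, where $\mathbb E_\theta W'^p\le cn^{p'}$. We have either $(d+j)/2<p$, or $(d+j)/2=p>1$ and then $p'<p$. In both cases $(K_n/n)^{(d+j)/2}$ is uniformly integrable under $\mathbb P_\theta$, uniformly in $n$ and $\theta\in U$.

By Lemma 3, for large $n$ and $B_n\in\mathcal F_n$,
$$\mathbb E\big[\|\tilde\Lambda_n\|_{C^j(B(0,R))};A_n^0\cap B_n\big]\le c\int_{|h|\le R+1}\mathbb E_{\theta^*+h/\sqrt n}\big[(K_n/n)^{(d+j)/2};B_n\big]\,dh.$$
The right-hand side is bounded. If $\mathbb P(B_n)\to0$, it tends to zero by contiguity and dominated convergence. Thus Lemma 2 applies with $A_n=A_n^0$, and we conclude by taking logarithms. □

**5. Consistency of the maximum likelihood estimator.** By Lemma 3, we need to bound the moments of $K_n$ under wrong parameters, on an event that is likely under $\theta^*$. The event will be that a sequential test has not yet rejected $\theta^*$.

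Fix a point $\theta_1$ at which (A4) holds. We say that a test $\psi:\mathcal Y^m\to\{0,1\}$ *detects* $\theta$ if
$$\mathbb P_{\theta,\pi_{\theta_1}}\big(\psi(Y_{t+1}^{t+m})=1\big)\ge3/4\qquad\text{for }0\le t\le2m.$$

LEMMA 5. *Assume* (A1), *and* (A4) *at $\theta_1$ with an admissible $p$. There are $\eta>0$, an integer $m_0$ and a ball $U_0\subset U$ centered at $\theta_1$, none depending on $\xi$ or $\bar y_0$. There are also a constant $c$ and a $\mathbb P$-a.s. finite variable $\Gamma$. These have the following property. For $m\ge m_0$, $\alpha\ge1$ and any test $\psi$ with $\bar{\mathbb P}(\psi(Y_1^m)=1)\le\eta$, there is a $\{\mathcal G_n\}$-stopping time $T=T(m,\alpha,\psi)$ such that:*

(i) $\mathbb P(T<\infty,\ \Gamma\le\alpha)\le3e^{-\alpha/6}$;

(ii) *if $\psi$ detects $\theta\in U_0$, then $\mathbb E_\theta K_T^p\le c(m\alpha)^p$ and, for all $n$,*
$$\mathbb E_\theta[K_n^{d/2};T>n]\le c\,n^{d/2}\big\{(m\alpha/n)^d+(m\alpha)^{p'}/n^p\big\}.\tag{7}$$

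The proof is in the Appendix. We add the minimal identifiability condition.

(A5) For $\theta\in\Theta\setminus\{\theta^*\}$, the laws of $\{Y_k\}$ under $\bar{\mathbb P}_\theta$ and $\bar{\mathbb P}$ are different.

THEOREM 2. *Assume* (A1), (A5) *and $\Theta\subset G$. Assume that* (A4) *holds with an admissible exponent at every point of $\Theta\setminus\{\theta^*\}$. Then, for every $\delta>0$,*
$$\sup\{L_n(\theta):\theta\in\Theta,\ |\theta-\theta^*|\ge\delta\}\to0,\qquad\mathbb P\text{-a.s.}$$
*In particular, the MLE is strongly consistent.*

PROOF. Fix $\theta_1\in\Theta\setminus\{\theta^*\}$. The stationary laws of the observations under $\theta_1$ and $\theta^*$ are ergodic and distinct, hence mutually singular. So there are $m\ge m_0$ and $\psi$ with $\bar{\mathbb P}(\psi=1)\le\eta$ and $\bar{\mathbb P}_{\theta_1}(\psi=1)>3/4$. By Scheffé's lemma, $\psi$ detects every $\theta$ in a ball $U_1\subset U_0$ centered at $\theta_1$.

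Take $T=T(m,\alpha,\psi)$. Let $M_n$ be the $\mathbb P$-density on $\mathcal G_n$ of the measure
$$A\mapsto\int_{U_1}\mathbb E_\theta\big[K_T^{d/2};A\cap\{T>n\}\big]\,d\theta.$$
These measures decrease with $n$, and their masses tend to zero by Lemma 5(ii). Thus $\{M_n\}$ is a nonnegative supermartingale with mean tending to zero, and $M_n\to0$ a.s.

Let $U_2$ be the concentric ball with half the radius of $U_1$. For large $n$, Lemma 3 gives $\sup_{U_2}L_n\le cM_n$ on $A_n^0\cap\{T>n\}$. By Lemma 5(i), $\mathbb P(T=\infty)\to1$ as $\alpha\to\infty$. Hence $\sup_{U_2}L_n\to0$ a.s., and compactness completes the proof. □

**6. Asymptotic normality of the maximum likelihood estimator.** We now take $\theta_1=\theta^*$. At distance $\delta$ from $\theta^*$, Theorem 1 provides tests that use of the order of $\delta^{-2}$ observations.

LEMMA 6. *Assume* (A1)–(A3) *and $I\succ0$. For every $\eta>0$ there are $a>0$ and tests $\psi_m$ such that, for all large $m$, $\bar{\mathbb P}(\psi_m=1)\le\eta$ and $\psi_m$ detects every $\theta$ with $a\le\sqrt m|\theta-\theta^*|\le3a$.*

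PROOF. Let $\psi_m=1\{|\Delta_m|>r\}$, where $r$ is such that $\mathcal N(0,I)(|v|>r)<\eta$. Choose $a$ so that $\varrho(h):=\mathcal N(Ih,I)(|v|>r)>3/4$ for $|h|\ge a$.

It is enough to consider sequences $\theta_m=\theta^*+h_m/\sqrt m$ with $h_m\to h$ and $a\le|h|\le3a$, and times $t_m\le2m$. Put $\varrho_m(z)=\mathbb P_{\theta_m,z}(\psi_m(Y_1^m)=1)$. By Theorem 1 and Le Cam's third lemma, $\varrho_m(z)\to\varrho(h)$ for every $z$. By stationarity, $\varrho_m(Z_{t_m})\to\varrho(h)$ in $\bar{\mathbb P}$-probability. By contiguity on $\mathcal F_{2m}$, the same holds in $\mathbb P_{\theta_m,\pi}$-probability. Therefore
$$\mathbb P_{\theta_m,\pi}\big(\psi_m(Y_{t_m+1}^{t_m+m})=1\big)=\mathbb E_{\theta_m,\pi}\,\varrho_m(Z_{t_m})\to\varrho(h)>3/4.\qquad\square$$

PROPOSITION 3. *Assume* (A1)–(A3), $I\succ0$, *and* (A4) *at $\theta^*$ with an admissible $p$. There is a $\delta>0$, not depending on $\xi$ or $\bar y_0$, such that for all $\varepsilon>0$,*
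$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sup_{R/\sqrt n\le|\theta-\theta^*|\le\delta}L_n(\theta)>\varepsilon\Big)=0.$$

PROOF. Take $\eta$ from Lemma 5, and then $a$ from Lemma 6. For $i\ge0$ put
$$\delta_i=2^{1-i}\delta,\qquad m_i=\lceil4a^2/\delta_i^2\rceil,\qquad\mathcal S_i=\{\theta:\delta_i/2<|\theta-\theta^*|\le\delta_i\}.$$
If $\delta$ is small, then for every $i$ we have $\mathcal S_i\subset U_0$, Lemma 5 applies to $\psi_{m_i}$, and this test detects all points of $\mathcal S_i$.

Let $i_n$ be the largest $i$ with $\delta_i\ge R/\sqrt n$. For $0\le i\le i_n$ and a fixed $\alpha\ge1$, set
$$\alpha_i=\alpha+\min(i,i_n-i),\qquad T_i=T(m_i,\alpha_i,\psi_{m_i}).$$
Put $A_n=A_n^0\cap\bigcap_{i\le i_n}\{T_i>n\}$. By Lemma 5(i),
$$\limsup_n\mathbb P(A_n^c)\le\mathbb P(\Gamma>\alpha)+ce^{-\alpha/6}.\tag{8}$$
By Lemma 3, for large $n$,
$$\mathbb E\Big[1_{A_n}\sup_{(R+1)/\sqrt n\le|\theta-\theta^*|\le\delta}L_n(\theta)\Big]\le c\sum_{i\le i_n}D_{i,n},\qquad D_{i,n}=\int_{\mathcal S_i}\mathbb E_\theta[K_n^{d/2};T_i>n]\,d\theta.$$
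Write $r_i=\sqrt n\,\delta_i\ge2^{i_n-i}R$. Since $m_i\le c\delta_i^{-2}$, (7) gives
$$D_{i,n}\le c\,\alpha_i^dr_i^{-d}+c\,r_i^d\,n^{-p}(\alpha_i/\delta_i^2)^{p'}.\tag{9}$$
As $\alpha_i\le\alpha+i_n-i$, the first terms sum to at most $c_\alpha R^{-d}$.

If $p>d/2$, the second term in (9) is at most $c\alpha_i^pr_i^{d-2p}$. These terms sum to at most $c_\alpha R^{d-2p}$.

If $p=d/2$, then $d\ge3$ and $2p'<d$. The second term in (9) is at most $c(\alpha+i)^{p'}\delta_i^{d-2p'}$, which is summable in $i$ and does not depend on $n$. For fixed $i$ and large $n$ we have $\alpha_i=\alpha+i$, so $T_i$ does not depend on $n$. Then
$$D_{i,n}\le\int_{\mathcal S_i}\mathbb E_\theta[K_{T_i}^p;T_i>n]\,d\theta\to0$$
by Lemma 5(ii) and dominated convergence. Splitting the sum at a large fixed index shows that $\limsup_n\sum_iD_{i,n}\le c_\alpha R^{-d}$.

In both cases $\limsup_n\sum_iD_{i,n}\to0$ as $R\to\infty$. Apply Markov's inequality, and then let $\alpha\to\infty$ in (8). □

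In the main theorem the data have an arbitrary initial law $\zeta$, for instance $\pi$. The likelihood is computed from the chosen $\xi$ and from $\bar y_0=\bar Y_0$. Assumption (A4) is understood to hold, with the same $U,C,H_0,H_1$, for $\zeta$-almost every value of $\bar Y_0$.

THEOREM 3. *Assume* (A1)–(A3), $I\succ0$, *and* (A4) *at $\theta^*$ with $p$ as in* (2). *Under $\mathbb P_{\theta^*,\zeta}$, let $\hat\theta_n$ be a consistent estimator with $l_n(\hat\theta_n)\ge\sup_\Theta l_n-o_P(1)$. Then*
$$\sqrt n(\hat\theta_n-\theta^*)=I^{-1}\Delta_n+o_P(1)\to\mathcal N(0,I^{-1}),\qquad2\{l_n(\hat\theta_n)-l_n(\theta^*)\}\to\chi^2_d.$$
*If $p\ge d/2+1$, then also $-n^{-1}\nabla^2l_n(\hat\theta_n)\to I$ in probability. Consistency is automatic if $\Theta$ is a sufficiently small neighborhood of $\theta^*$, or if the assumptions of Theorem 2 hold.*

PROOF. By Lemma 1(ii), the law of the observations given $Z_0=(x,\bar y_0)$ is absolutely continuous with respect to their law under $\mathbb P$. Integrating over $Z_0$, we see that Propositions 2 and 3 and Theorem 2 remain valid under $\mathbb P_{\theta^*,\zeta}$.

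Since $L_n(\hat\theta_n)\ge1-o_P(1)$, the last assertion follows from Proposition 3 and Theorem 2. Proposition 3 also shows that $\hat h_n=\sqrt n(\hat\theta_n-\theta^*)$ is tight. Comparing the expansion of Proposition 2 at $\hat h_n$ and at $I^{-1}\Delta_n$ gives
$$(\hat h_n-I^{-1}\Delta_n)^\top I(\hat h_n-I^{-1}\Delta_n)\le o_P(1).$$
The remaining assertions follow from Propositions 1 and 2. □

REMARK 1. Together with (6), the expansion in Theorem 3 shows that the MLE is regular and efficient in the sense of Hájek and Le Cam.

**7. Optimality of the moment condition.** During a long excursion, the hidden chain can learn $\theta$ to precision $n^{-1/2}$ and encode it in about $(d/2)\log_2n$ observed bits. Some parameter value then predicts these bits, which multiplies its likelihood by about $n^{d/2}$. The following construction exploits this.

THEOREM 4. *For every $d\ge2$ there is an HMM with finite $\mathcal Y$, $G=\mathbb R^d$, $\theta^*=0$ and $\|\nabla^2u_\theta\|\le1$ that has the following properties.*

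(i) (A1)–(A3) *and* (A5) *hold, and $I\succ0$.*

(ii) (A4) *holds at every parameter value, for all $p\in[1,d/2)$ if $d\ge3$, and for $p=1$ if $d=2$.*

(iii) *For every compact neighborhood $\Theta$ of $0$, any estimator with $l_n(\hat\theta_n)\ge\sup_\Theta l_n-O_P(1)$ satisfies $\sqrt n|\hat\theta_n|\to\infty$ in $\mathbb P$-probability. If $d=2$, this holds along a subsequence.*

PROOF. *The model.* Let $\mathcal Y=\{-1,1\}^d$. The regime starts in a rest state $o$. In this state the coordinates of $Y_k$ are independent with means $\tanh\theta_1,\dots,\tanh\theta_d$. From $o$, the regime begins an excursion of type $l$ with probability $w_l$, and otherwise stays at $o$. We use only types $l\ge l_0$, with $l_0$ large, and $\sum w_l\le1/2$.

An excursion of type $l$ lasts $8\cdot4^l$ steps and then returns to $o$. In its first $4^l$ steps the regime draws and stores independent $\mathcal N(\theta,\mathrm{Id})$ vectors, whose mean we call $\gamma$. It also draws a fair sign $\varsigma$. Let $r_l\le2l$, and let $f_l:\mathbb R^d\to\mathcal Y^{r_l}$ be a map to be specified. At step $4^l+i2^l$, $1\le i\le r_l$, the observation is $\varsigma$ times the $i$th letter of $f_l(\gamma)$ with probability $1-1/l$, and is uniform otherwise. All other observations in the excursion are uniform.

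We shall choose a family $\mathcal Q_l$ of at most $2^{dr_l}$ dyadic cubes of side $2^{-l}$, each at sup-norm distance at least $2^{-l/2-1}$ from the origin. Under $\theta=0$, the mean $\gamma$ falls in a given such cube with probability at most $\exp(-2^l/8)\le2^{-dr_l}$. Since its law is atomless, we can choose $f_l$ so that:

- it is constant on each cube of $\mathcal Q_l$, with distinct values on distinct cubes;
- $f_l(\gamma)$ is exactly uniform under $\theta=0$.

Under $\theta^*=0$ the observations are then i.i.d. uniform, and independent of the times and types of the excursions.

*The assumptions.* We shall have $\sum w_l4^l<\infty$. Then (A1), (A2)(a), (A3) and the bound on $\nabla^2u_\theta$ are immediate. With $C=\{o\}\times\mathcal Y$, $H_0=1$ and $H_1=0$, (A4) holds everywhere as soon as $\sum w_l4^{pl}<\infty$.

Let $\pi_o>0$ be the stationary probability of $o$, which does not depend on $\theta$. Because of the fair sign, $\bar{\mathbb E}_\theta Y_1=\pi_o(\tanh\theta_j)_{j\le d}$, which gives (A5). For the same reason,
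$$\bar{\mathbb E}\Big[\Big(\sum_{k\le n}Y_k\Big)S_n^{-\top}\Big]=\bar{\mathbb E}\Big[\Big(\sum_{k\le n}Y_k\Big)S_n^\top\Big]=n\pi_o\,\mathrm{Id}.$$
The Cauchy–Schwarz inequality now gives $I\succeq\pi_o^2\,\mathrm{Id}$.

*A lower bound.* Since $K_n=n$, Lemma 3 gives $\sup_{|h|\le R}\tilde L_n(h)=O_P(1)$ for each $R$. To prove (iii) it is thus enough to show that $\sup_\Theta L_n\to\infty$ in probability.

Let $2\cdot4^l\le n<8\cdot4^l$ and $0\le k<2^l$. Suppose that the observations at times $k+4^l+i2^l$, $1\le i\le r_l$, spell the word assigned to a cube $Q\in\mathcal Q_l$. Let $\theta$ be the center of $Q$, so that $\mathbb P_\theta(\gamma\in Q)\ge c$. Keep only those hidden paths that begin an excursion of type $l$ at time $k+1$ and have $\gamma\in Q$ and $\varsigma=1$. Since $(1-1/l)^{r_l}\ge c$, we obtain
$$L_n(\theta)\ge c\,w_l2^{dr_l}F(k,\theta),\qquad F(k,\theta)=\mathbb E\big[\Lambda_k(\theta)1\{X_k=o\}\,|\,\mathcal G_k\big].\tag{10}$$

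*The case $d\ge3$.* Put $j=\lfloor\sqrt l\rfloor$, $r_l=l-j$ and $w_l=l2^{-dr_l}$. Let $\mathcal Q_l$ consist of the $2^{dr_l}$ cubes in $[2^{-j},2^{1-j})^d$. Then $\sum w_l4^{pl}<\infty$ for all $p<d/2$. Every word belongs to some cube. So (10), with $k=0$, gives $L_n(\theta)\ge cl$ at a point $\theta$ that tends to $0$ as $n\to\infty$.

*The case $d=2$.* Use only types $l$ that are powers of two. Choose $r_l$ with $4^{r_l}\asymp4^ll^{3/4}$, and put $w_l=l^{1/4}4^{-r_l}$. Then $\sum w_l4^l\le c\sum l^{-1/2}<\infty$. Let $\mathcal Q_l$ consist of the cubes in $[0,1)^2\setminus[0,2^{-l/2-1})^2$, and take $n=2\cdot4^l$.

For $l\le k<2^l$, let $E_k$ be the event that the word read at times $k+4^l+i2^l$ belongs to a cube of $\mathcal Q_l$ contained in $[0,k^{-1/2}]^2$. There are at least $c4^l/k$ such cubes, so $\mathbb P(E_k)\ge c/(kl^{3/4})$. The events involve disjoint sets of times and are therefore independent. Moreover $\sum_k\mathbb P(E_k)\ge cl^{1/4}\to\infty$.

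With probability tending to one, some $E_k$ thus occurs. Take the first such $k$ and the corresponding center $\theta$. The pair $(k,\theta)$ is independent of $\mathcal G_{2^l}$, and $|\theta|^2\le2/k\le2/l$.

For deterministic $(k,\theta)$ with $|\theta|^2\le2/k$ we have $\mathbb E|\log\Lambda_k(\theta)|\le c$. Also $\mathbb P(X_k=o|\mathcal G_k)=\mathbb P(X_k=o)\ge c_1>0$ for all $k$. Hence, for every $r>0$,
$$F(k,\theta)\ge e^{-r}\big\{c_1-\mathbb P(\log\Lambda_k(\theta)<-r\,|\,\mathcal G_k)\big\},$$
so $1/F(k,\theta)$ is tight, uniformly over such pairs. Since $w_l4^{r_l}=l^{1/4}$, (10) shows that $\sup_\Theta L_n\to\infty$ in probability. □

REMARK 2. Assumption (A2) cannot simply be dropped from Theorem 1. We adapt a standard example of an unstable filter, recalled in Tong and van Handel (2012), Example 1.1. Let $\{\chi_k\}$ be i.i.d. signs with mean $\theta$, and put $X_k=(\chi_{k-1},\chi_k)$ and $Y_k=(\chi_{k-1}\chi_k,\ \theta+e_k)$, with $e_k$ standard normal. Let $\xi$ be uniform and $\theta^*=0$. All the other assumptions hold. However, $\tilde L_n(h)$ tends weakly to $\cosh(hV_1)\exp(hV_2-h^2)$, with $V_1,V_2$ independent standard normal, and this is incompatible with (6).

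**8. Examples.** The assumptions can be checked by standard means.

LEMMA 7. (i) *Let $V\ge1$ be bounded on $C$ and integrable under $\xi\otimes\delta_{\bar y_0}$. Suppose that, for some $\lambda\in(0,1)$, all $\theta\in U$ and all $z$,*
$$\Pi_\theta V(z)\le\lambda V(z)+c1_C(z),\qquad\mathbb E_{\theta,z}\{1+H_1(Z_0,Z_1)\}^p\le cV(z).$$
*Then* (A4)(b) *holds.*

(ii) *Let $\Pi_{\theta_1}$ be positive Harris recurrent and aperiodic. Then* (A4)(c) *holds in each of the following cases:*

- *each section $\{x:(x,\bar y)\in C\}$ is compact, and for some $r$ the map $(\theta,x)\mapsto\Pi_\theta^r((x,\bar y),\cdot)$ is continuous in total variation;*
- *$\mu(x,\cdot)=\mu$ and $t_\theta=q_\theta g_\theta$, with $q_\theta\le q_+$ on $U$ and $g_\theta$ continuous in $\theta$.*

(iii) *Assume* (A1)–(A3). *Suppose that there are statistics $F_n$, and a map $F$ with injective derivative at $\theta^*$, such that $\sqrt n(F_n-F(\theta))$ is tight under $\mathbb P_\theta$, uniformly in $n$ and in $\theta$ near $\theta^*$. Then $I\succ0$.*

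The proof is in the Appendix.

8.1. *Compact regimes.* Suppose that assumptions (A1)–(A8) of DMR hold. Their (A7) presupposes that the set where $g_\theta>0$ does not vary with $\theta$ near $\theta^*$. Their (A2), (A1) and (A6)–(A8) give our (A1), (A2)(b) and (A3), respectively.

For (A4), take $C=\mathcal Z$ and $H_1=0$, and let $H_0$ be the supremum of $\|\nabla^2u_\theta\|$ over $\theta$, $x$ and $x'$. Then $K_\tau=1$, so (b) holds for every $p$. Part (c) follows from Lemma 7(ii). Part (a) holds for stationary-almost every $\bar y_0$, by their (A7) and Lemma 1(ii). Thus Theorem 3, applied to the estimator that they show to be consistent, contains their Theorem 4.

The same choice of $C$, $H_0$ and $H_1$ covers finite regimes with forbidden transitions and $g_{\theta^*}>0$, under our (A1), (A3) and integrability of $H_0$.

8.2. *Stochastic volatility.* Consider (1) with $\theta=(a,\omega,\beta)$ and $\xi=\delta_{x_0}$.

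COROLLARY 1. *Let $\Theta$ be a compact subset of $(-1,1)\times(0,\infty)^2$ with $\theta^*$ in its interior. Then $I\succ0$. For every $x_0$ and every initial law of the data, the MLE is strongly consistent, $\sqrt n(\hat\theta_n-\theta^*)\to\mathcal N(0,I^{-1})$, and $-n^{-1}\nabla^2l_n(\hat\theta_n)\to I$ in probability.*

PROOF. Assumptions (A1), (A2)(a) and (A3) are clear. Locally uniformly in $\theta$,
$$\|\nabla^2u_\theta\|\le H_1:=c\big(1+x^2+x'^2+y'^2e^{-x'}\big).$$
Under $\mathbb P_\theta$ we have $Y_k^2e^{-X_k}=\beta^2e_k^2$. So Lemma 7(i) and (ii) apply with $V=1+x^6$, $C=[-r,r]\times\mathbb R$ for large $r$, and $p=3\ge d/2+1$.

The process $\log Y_k^2$ is a Gaussian autoregression plus a constant and independent noise of known law. Its stationary mean, variance and first autocovariance determine $\log\beta^2$, $\omega^2/(1-a^2)$ and $a\omega^2/(1-a^2)$, and they form a diffeomorphic image of $\theta$. This gives (A5). The sample moments of $\log Y_k^2$ have mean square error $O(1/n)$, locally uniformly in $\theta$. Hence $I\succ0$ by Lemma 7(iii), and Theorems 2 and 3 apply. □

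Consistency in this model is due to Douc et al. (2011).

## APPENDIX

PROOF OF LEMMA 1. Under (A2)(b), Corollary 1 of DMR gives $\beta_k\le(1-q_-/q_+)^k$. Changing $x$ changes the law of the observations by a factor of at most $q_+/q_-$, which gives (ii).

Now assume (A2)(a). We use the following result of Tong and van Handel (2012, Theorem 2.10 and Lemmas 2.14 and 2.15). Let $(X_k,W_k)$ be a stationary, absolutely regular Markov chain on a product of Polish spaces. Suppose that its kernel has a strictly positive density with respect to a product $P_0(x,dx')Q(w,dw')$ of Markov kernels. Let $\zeta$ be an initial law whose $W$-marginal is absolutely continuous with respect to the stationary one, and from which the chain converges to stationarity in total variation. Then the conditional laws of $X_k$ given $W_0,\dots,W_k$, computed under $\zeta$ and under stationarity, merge in total variation, a.s. under $\zeta$.

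Apply this with $W_k=\bar Y_k$, $P_0=\mu$, and $Q$ the kernel that shifts $\bar y$ and appends a draw from $\nu$. The measure $\pi=\pi\Pi^s$ is equivalent to a product measure on $\mathcal X\times\mathcal Y^s$. So $\zeta=\pi(\cdot\,|X_0=x)$ qualifies for almost every $x$. Integrating over $x$ gives (i).

For (ii), let $A$ be an event depending on $\{Y_k\}_{k\ge1}$ that is null when $Z_0=(x,\bar y)$. Write its conditional probability given $\mathcal F_n$ as $f(Y_1^n,X_n)$. The same function $f$ serves when $Z_0=(x',\bar y)$. The law of $(Y_1^n,X_n)$ is equivalent to $\nu^{\otimes n}\otimes\mu^n(x,\cdot)$ in the first case, and to $\nu^{\otimes n}\otimes\mu^n(x',\cdot)$ in the second.

Let $B=\{x_n:f(\cdot,x_n)=0\ \ \nu^{\otimes n}\text{-a.e.}\}$. Then $X_n\in B$ a.s. when the chain starts from $(x,\bar y)$. Hence
$$\mathbb P_{\theta^*,(x',\bar y)}(A)\le\mathbb P_{\theta^*,(x',\bar y)}(X_n\notin B)\le\|\Pi^n((x,\bar y),\cdot)-\Pi^n((x',\bar y),\cdot)\|_{\rm TV}\to0.\qquad\square$$

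PROOF OF LEMMA 4. Let $\tau_1=\tau<\tau_2<\cdots$ be the times of the visits to $C$, and put $\kappa_i=K_{\tau_{i+1}}-K_{\tau_i}$. Then $\mathbb E_\theta[\kappa_i^p|\mathcal F_{\tau_i}]\le b_0^p$ for a constant $b_0$. With $N=N_{T-1}$, we have $K_T\le K_\tau+\sum_{i\le N}\kappa_i$ and $\{N\ge i\}=\{\tau_i<T\}\in\mathcal F_{\tau_i}$.

The variables $D_i=1\{N\ge i\}(\kappa_i-\mathbb E_\theta[\kappa_i|\mathcal F_{\tau_i}])$ are martingale differences. Put $W=|\sum_iD_i|$, so that $K_T\le K_\tau+b_0N+W$. The Burkholder and Rosenthal inequalities [Hall and Heyde (1980), Theorems 2.10 and 2.12], or the triangle inequality if $p=1$, give
$$\mathbb E_\theta W^p\le c_p\sum_i\mathbb E_\theta|D_i|^p\qquad(1\le p\le2),$$
$$\mathbb E_\theta W^p\le c_p\,\mathbb E_\theta\Big(\sum_i\mathbb E_\theta[D_i^2|\mathcal F_{\tau_i}]\Big)^{p/2}+c_p\sum_i\mathbb E_\theta|D_i|^p\qquad(p\ge2).$$
Since $N$ is an integer, both bounds are at most a constant times $b_0^p\,\mathbb E_\theta N^{p'}$. □

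PROOF OF LEMMA 5. *Construction.* Take $b$ from Lemma 4, and put $\varepsilon=1/(52b)$ and $\eta=\varepsilon/8$.

Consider the set of $\bar y$ for which (A4)(c) holds with some $k\le l$ and with the neighborhood $B(\theta_1,1/l)$. These sets are universally measurable and increase to $\mathcal Y^s$ as $l\to\infty$. Choose $l$, and a Borel subset $C_Y$ of the $l$th set, such that $\bar{\mathbb P}(\bar Y_0\notin C_Y)<\varepsilon/2$. Put $U_0=U\cap B(\theta_1,1/l)$. By (A1), we can choose $m_0\ge l$ so that
$$D=\{z:\|\Pi^{m_0}(z,\cdot)-\pi\|_{\rm TV}\le\eta\}$$
satisfies $\pi(D^c)<\varepsilon/2$.

Let $N_k^Y$ count the times $1\le i\le k$ with $\bar Y_i\notin C_Y$, and let $N_k^D$ count those with $Z_i\notin D$. By the ergodic theorem,
$$\Gamma_0=\sup_{k\ge0}\big\{\max(N_k^Y,N_k^D)-\varepsilon k/2\big\}<\infty,\qquad\mathbb P\text{-a.s.}$$
Set $\Gamma=2\Gamma_0+4$.

For $i\ge0$, block $i$ is the time interval $(im,(i+1)m]$, and $\psi^i$ is the value of $\psi$ on the observations of this block. Let $N_k^\psi$ be the number of blocks completed by time $k$ that have $\psi^i=1$. Define
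$$T=\inf\{k\ge1:\ N_k^\psi>\alpha+\varepsilon k/m\ \text{ or }\ N_k^Y>\alpha+\varepsilon k\}.$$

*Proof of* (i). For $i\ge2$, let $E_i$ be the event that the chain visits $D$ during block $i-2$. By the strong Markov property,
$$\mathbb P(\psi^i=1,\,E_i\,|\,\mathcal F_{(i-2)m})\le2\eta.$$
The variable $\psi^i1_{E_i}$ is $\mathcal F_{(i+1)m}$-measurable, and $1+2\eta(e-1)\le e^{4\eta}$. So along each residue class of $i$ modulo 3, the exponentials of the partial sums of $\psi^i1_{E_i}-4\eta$ form a supermartingale. By the maximal inequality, outside an event of probability $3e^{-\alpha/6}$,
$$\sum_{2\le i<j}\psi^i1_{E_i}\le\alpha/2+4\eta j\qquad\text{for all }j.$$
Among the blocks $i\ge2$ completed by time $k$, at most $N_k^D/m$ have $E_i$ failing. Hence, outside that event and on $\{\Gamma\le\alpha\}$,
$$N_k^\psi\le2+\alpha/2+\Gamma_0+(4\eta+\varepsilon/2)k/m\le\alpha+\varepsilon k/m.$$
Also $N_k^Y\le\alpha+\varepsilon k$ on $\{\Gamma\le\alpha\}$. Thus $T=\infty$.

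*Proof of* (ii). Put $C'=C\cap(\mathcal X\times C_Y)$. By the choice of $C_Y$, and because $\psi$ detects $\theta$,
$$\mathbb P_{\theta,z}\big(\psi(Y_{t+1}^{t+m})=1\big)\ge1/2\qquad\text{for }z\in C',\ m\le t\le2m.$$
Let $\rho_1\ge1$ be the first visit to $C'$, and let $\rho_{j+1}$ be the first visit at or after $\rho_j+3m$. Let $V_j$ be the value of $\psi$ on the block $(im,(i+1)m]$ with $im-\rho_j\in[m,2m)$, and put $V_j=1$ if $\rho_j=\infty$. This block ends before $\rho_{j+1}$, and $\mathbb P_\theta(V_j=1|\mathcal F_{\rho_j})\ge1/2$.

Since $(e^{1/2}+e^{-3/2})/2<1$, the maximal inequality for supermartingales shows that
$$\Gamma_1=\sup_{j\ge0}\Big(j-4\sum_{i\le j}V_i\Big)\quad\text{satisfies}\quad\mathbb P_\theta(\Gamma_1>x)\le e^{-x/2}.$$
If exactly $j$ of the times $\rho_i$ are at most $k$, then $j-1\le\Gamma_1+4N_k^\psi$, and $C'$ is visited at most $3mj$ times up to $k$. For $k<T$ it follows that
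$$N_k\le N_k^Y+3m(1+\Gamma_1+4N_k^\psi)\le m(16\alpha+3\Gamma_1)+13\varepsilon k.$$

Put $K=K_{T\wedge n}$ and $N=N_{(T\wedge n)-1}$. Since $T\wedge n\le K$,
$$N\le m(16\alpha+3\Gamma_1)+13\varepsilon K.\tag{11}$$
Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb P_\theta)$. Lemma 4 gives $\|K\|_p\le c+2b\|N\|_p<\infty$. Combined with (11), this yields $\|K\|_p\le cm\alpha+\|K\|_p/2$. Hence $\|K\|_p$ and $\|N\|_p$ are at most $cm\alpha$, uniformly in $n$. Letting $n\to\infty$ proves the first assertion of (ii).

Inserting (11) into the pathwise bound of Lemma 4 gives $K\le4\max(W_1,W_2)$, where
$$W_1=bm(16\alpha+3\Gamma_1),\qquad W_2=K_\tau+W.$$
These variables satisfy $\mathbb E_\theta W_1^d\le c(m\alpha)^d$ and $\mathbb E_\theta W_2^p\le c(m\alpha)^{p'}$. On $\{T>n\}$ we have $K=K_n\ge n$. As $d$ and $p$ are both at least $d/2$, on this event
$$(K_n/n)^{d/2}\le(4W_1/n)^d+(4W_2/n)^p.$$
Taking expectations proves (7). □

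PROOF OF LEMMA 7. (i) The drift inequality gives $\mathbb E_{\theta,z}[V(Z_{k-1});\tau\ge k]\le c\lambda^kV(z)$. By Minkowski's inequality and the Markov property,
$$\|K_\tau\|_p\le\sum_{k\ge1}\big\|\{1+H_1(Z_{k-1},Z_k)\}1\{\tau\ge k\}\big\|_p\le c\sum_{k\ge1}\{\lambda^kV(z)\}^{1/p}.$$

(ii) Put $d_k(\theta,z)=\|\Pi_\theta^k(z,\cdot)-\pi_{\theta_1}\|_{\rm TV}$. By Scheffé's lemma it is continuous in $\theta$, and $d_k(\theta_1,z)\downarrow0$ as $k\to\infty$.

In the first case, $d_k(\theta,(x,\bar y))$ is jointly continuous in $(\theta,x)$ for $k\ge r$. Dini's theorem and compactness then give the claim. In the second case,
$$\sup_xd_k(\theta,(x,\bar y))\le q_+\iint d_{k-1}(\theta,z')\,g_\theta(y'|\bar y,x')\,\mu(dx')\,\nu(dy').$$
The right-hand side is continuous in $\theta$, again by Scheffé's lemma, and at $\theta_1$ it tends to zero as $k\to\infty$.

(iii) Suppose that $Iv=0$ with $v\ne0$. By Theorem 1, $\tilde L_n(tv)\to1$ in probability for every $t$. So the laws of $Y_1^n$ under $\theta^*$ and $\theta^*+tv/\sqrt n$ merge in total variation. Under $\mathbb P$, the variable $\sqrt n(F_n-F(\theta^*))$ is then, with limiting probability at least $2/3$, within a distance independent of $t$ from $t\,DF(\theta^*)v$. This cannot hold both for $t=0$ and for large $t$. □
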